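# Monadic Simultaneous Rigid Reachability Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous rigid reachability (SRR) is the nonsymmetric form of simultaneous rigid $E$-unification. It asks for one ground substitution under which, for each of finitely many triples $(R,s,t)$, the rules $R$ rewrite $s$ to $t$. For monadic signatures, the problem has been known since 1999 to be PSPACE-complete when all rules are ground. The case of rules with variables has remained open.

We prove that this case is undecidable, already for two unary symbols and one constant, and even if only one constraint has nonground rules. The proof works with pushdown automata that push and pop unknown words. We show that such an automaton can force a word to be padded with long prefixes of the period-doubling word, and can then store a counter in the 2-adic valuation of its position in the padded word. Two nested paddings encode Hilbert's tenth problem.

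As a consequence, SRR over a finite signature is decidable exactly when the signature consists of constants and at most one unary symbol.

## 1 Introduction

A rigid reachability constraint is a triple $(R,s,t)$ consisting of a finite set of rewrite rules and two terms. Its variables are *rigid*: each receives one ground value, which is used in every rewrite step. Simultaneous rigid reachability (SRR) asks whether a finite system of such constraints has a common solution. When every rule comes with its converse, one obtains simultaneous rigid $E$-unification (SREU), which arises in theorem proving with equality [8] and is undecidable in general [6].

Much of the search for decidable cases has concerned *monadic* signatures, in which every symbol has arity at most one [4, 5, 10, 11]. Ground terms are then words, and ground rewriting is the operation of a stack. Variables in rules already add real power. For example, the constraint
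$$(\{x\to \mathsf c\},\ y,\ \mathsf c)$$
is solved by $x=\mathsf f^n(\mathsf c)$ and $y=\mathsf f^m(\mathsf c)$ exactly when $n$ divides $m$. With two unary symbols, such constraints express word equations [5].

Ganzinger, Jacquemard and Veanes [10] proved that rigid reachability is undecidable over nonmonadic signatures, even for one constraint. Together with Cortier [4], they showed that monadic SRR with ground rules is PSPACE-complete. These results leave monadic SRR with variables in the rules undecided, and to our knowledge it has remained so. The obstacle to an undecidability proof is that each constraint is a single pushdown system. Once the variables are fixed, the set of reachable terms is regular [2], so no constraint can keep a second unbounded counter in the usual way.

This paper proves that monadic SRR is undecidable. We obtain the missing counter from the rigid variables themselves. A word is padded with long self-similar blocks, and the stack removes it in pieces that are prefixes of certain variables. The size of the pieces records the value of the counter. A lexicographic argument guarantees that only such pieces can be removed.

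Our contributions are as follows.

1. We prove that satisfiability is undecidable for pushdown automata with word parameters (Theorem 1).
2. We deduce that SRR is undecidable over two unary symbols and one constant, even when all constraints but one have ground rules (Theorem 2).
3. We determine the finite signatures over which SRR is decidable (Theorem 3).

Section 2 defines the problems and illustrates the main device. Section 3 gives the reduction from Hilbert's tenth problem, and Section 4 applies it to rigid reachability. Section 5 discusses related work and Section 6 concludes. Two proofs are given in the appendices.

## 2 Rigid Reachability and Stack Programs

This section defines SRR and the automata used in the proof, and then works through an example. For a word $u$, we write $u(i)$ for its $i$-th letter, $u[i..j]$ for a factor, and $|u|_\gamma$ for the number of occurrences of the letter $\gamma$. Indices start at 1.

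### 2.1 Syntax of Rigid Reachability

Let $\Sigma$ be a finite signature containing a constant. A rule $l\to r$ is any pair of $\Sigma$-terms.

**Definition 1 (SRR).** A *system* is a finite set of constraints $(R,s,t)$, where $R$ is a finite set of rules and $s,t$ are terms. A *solution* is a substitution $\theta$ of ground $\Sigma$-terms for all variables such that $s\theta\to^*_{R\theta}t\theta$ for every constraint. SRR over $\Sigma$ asks whether a given system has a solution.

### 2.2 Stack Programs

**Definition 2 (Stack Program).** A *program* over a finite set $V$ of parameters is a finite directed graph with an initial and a final state. Each edge is labelled $\mathtt{skip}$, $\mathtt{empty}$, $\mathtt{push}(\alpha)$ or $\mathtt{pop}(\alpha)$, where $\alpha\in\{0,1\}\cup V$.

A *valuation* $\theta$ maps $V$ to $\{0,1\}^*$ and fixes the letters. The stack is a binary word with its top at the right. The instruction $\mathtt{push}(\alpha)$ turns $S$ into $S\,\theta(\alpha)$. The instruction $\mathtt{pop}(\alpha)$ turns $S\,\theta(\alpha)$ into $S$ and is blocked on other stacks. The test $\mathtt{empty}$ requires an empty stack.

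The program *accepts* $\theta$ if some run leads from the initial to the final state, starting and ending with an empty stack. It is *satisfiable* if it accepts some valuation.

The *height* is the length of the stack. We often identify a parameter with its value, and we use three facts without further comment.

- **Conjunction.** Programs can be run one after another, separated by $\mathtt{empty}$.
- **Equations and stars.** Let $u,u_1,\dots,u_m$ be words over $\{0,1\}\cup V$. To test $u=u_1$, push $u$, pop $u_1$ and test $\mathtt{empty}$. Popping in a loop tests $u\in\{u_1,\dots,u_m\}^*$. With auxiliary parameters, equations express the prefix and factor relations.
- **Modular counting.** For a fixed $M$, a program can keep $|S|_0$ and $|S|_1$ modulo $M$ in its state, where $S$ is the current stack. It first obtains these residues for each parameter, by pushing the parameter on the empty stack and popping it letter by letter.

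### 2.3 An Example of Prefix Removal

We will need to remove an arbitrary nonempty prefix of a parameter $x$ from the top of the stack. The obvious method is to push letters that complete the prefix to $x$, and then pop $x$. This is unsound: a run may push $ux$ and pop $x$, and so add any word $u$ to the stack.

Instead, we build the completion by *lowering*. We push $x$, pop some letters, and replace a top letter 1 by 0. Let $x=11010$, and suppose that we want to remove $11$ from the stack $0\,11$. Two lowerings give
$$0\,11\ \to\ 0\,11\,\underline{1}\ \to\ 0\,11\,0\ \to\ 0\,11\,0\,\underline{11}\ \to\ 0\,11\,0\,10=0\,x ,$$
where the underlined letters are what remains of a pushed copy of $x$. Popping $x$ now leaves $0$.

No suffix of this $x$ is lexicographically larger than $x$. Hence lowering never creates a whole new copy of $x$. A run may also pop too far and lower a letter of the original stack. That helps only if the original stack has a factor larger than $x$. Section 3.3 develops this argument for the words used in the reduction.

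## 3 The Undecidability Reduction

This section reduces Hilbert's tenth problem to the satisfiability of programs. We first introduce the words involved, then construct a test for a linear condition on letter counts, and finally apply this test twice.

### 3.1 Period-Doubling Texts

Let $\nu$ be the 2-adic valuation on the rationals with odd denominator, with $\nu(0)=\infty$. Put $\pi(\xi)=\nu(\xi)\bmod 2$ for $\xi\ne0$. Define
$$e_\rho=-2^\rho/63\quad(0\le\rho\le5),\qquad E=\{0,e_0,\dots,e_5\}.$$
For $e\in E$, the *reference word* $r_e$ is the infinite word with $r_e(n)=\pi(e+n)$ for $n\ge1$. The word for $e=0$ is the period-doubling word
$$z=0100010101000100\cdots.$$
Its prefixes $Z_k=z[1..2^k-1]$ satisfy $Z_{k+1}=Z_k\,(k\bmod2)\,Z_k$.

The *weight* of a word is $\omega(u)=|u|_0-2|u|_1$. Induction gives $\omega(Z_k)=k\bmod2$. The *padding* $h_k$ is the morphism with $h_k(\gamma)=Z_k\gamma$ for $\gamma\in\{0,1\}$. For even $k$,
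$$|h_k(w)|=2^k|w|,\qquad \omega(h_k(w))=\omega(w).\tag{1}$$

**Definition 3 (Text and Level).** A *$k$-text* is a map $Y:\mathbb Z\to\{0,1\}$ with $Y(n)=\pi(n)$ whenever $2^k\nmid n$. A word $u$ *occurs at* $P\in\mathbb Z$ if $Y[P+1..P+|u|]=u$. The *$e$-level* of $P$ is
$$\lambda_e(P)=\min\{\nu(P-e),\,k\}.$$
For $e=0$ we write $\lambda(P)$.

For nonempty $w$, repeating $h_k(w)$ periodically gives a $k$-text. A *dyadic interval of rank $j$* is a set of integers $(J,J+2^j]$ with $2^j\mid J$. If $j\le k$, it carries a word $Z_j\gamma$, whose weight has absolute value at most 2.

Call an index $l\ge1$ *$e$-critical* if the odd part of the positive integer $63(e+l)$ is at most 252. The index 1 is $e$-critical.

**Lemma 1 (Matching).** *Let $Y$ be a $k$-text, $e\in E$, $\mu=\lambda_e(P)$ and $l<2^k$.*

*(a) If $r_e[1..l]$ occurs at $P$, then $l<2^{\mu+2}$.*

*(b) If $l\ge1$ is the first index with $Y(P+l)\ne r_e(l)$, then $l$ is $e$-critical.*

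*Proof.* (a) This is clear if $\mu=k$. Otherwise choose $n\in[1,2^{\mu+2}]$ with $\nu(e+n)=\mu+1$. Then $P+n=(P-e)+(e+n)$ has valuation $\mu<k$, so $Y(P+n)\ne r_e(n)$.

(b) If $\nu(e+l)<\mu$, then $\nu(P+l)=\nu(e+l)<k$ and the letters agree. So $\nu(e+l)\ge\mu$. By (a), $l\le2^{\mu+2}$, and therefore $63(e+l)\le252\cdot2^\mu$. ∎

**Lemma 2 (Residues).** *Let $0<b<s$, and let $a<2^b$ and $a'<2^{s-b}$ be odd positive integers. If $a2^n\equiv a'2^{n'}\pmod{2^s-1}$, then $a=a'$ and $n\equiv n'\pmod s$.*

*Proof.* Let $g=(n-n')\bmod s$, so that $a2^g\equiv a'$. If $g\le s-b$, both sides lie in $[1,2^s-1]$ and are equal, so $g=0$. Otherwise $a\equiv a'2^{s-g}$ with $0<s-g<b$. Again both sides are equal, which is impossible because $a$ is odd. ∎

### 3.2 Overview of the Reduction

The main task is to test whether $\omega(w)=0$, given $h_k(w)$ for a large even $k$. The test has three components.

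1. **Prefix removal** (Section 3.3). A subroutine removes a prefix of a reference word from a text, and can do nothing else.
2. **Initialization** (Section 3.4). A program forces some parameters to be $Z_k$ and prefixes of the reference words.
3. **Counter simulation** (Section 3.5). The text is cut into prefixes of reference words. Congruence conditions ensure that the level of the cut points increases only as much as the accumulated weight allows. Going once around the periodic text restores the level, which gives an inequality on the total weight.

Section 3.6 combines these components. Throughout, we fix
$$q=2^{100}-1.$$

### 3.3 Prefix Removal

By Lemma 2, two $e$-critical indices that are congruent modulo $q$ carry the same letter of $r_e$. We can therefore fix a map $\tau_e:\mathbb Z/q\to\{0,1\}$ with $\tau_e(l)=r_e(l)$ for every $e$-critical $l$.

Write $u\prec_e v$ if $u$ and $v$ differ at an index $l\le\min\{|u|,|v|\}$ and the first such index satisfies $v(l)=\tau_e(l)$. This is a lexicographic order in which $\tau_e(l)$ is the larger letter at index $l$. Lemma 1(b) says that reference words are maximal:

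$(\star)$ If $x$ is a prefix of $r_e$ with $|x|<2^k$, and $u$ is a factor of a $k$-text, then $x\not\prec_e u$.

Call a prefix $x$ of $r_e$ *reduced* if $x[n+1..|x|]\prec_e x$ for every multiple $n$ of $q$ with $0<n<|x|$.

**Lemma 3.** *For every sufficiently large $k$ and every $e\in E$, the word $r_e$ has a reduced prefix of length at least $2^{k-7}$ that is a factor of $Z_k$.*

The proof is in Appendix A.

The subroutine $\mathtt{Cut}_e(x)$ first guesses $d\in\mathbb Z/q$. A height $n$ is *aligned* if $n\equiv d\pmod q$. The letter at stack position $n$ is *high* if it equals $\tau_e(n-d)$, and *low* otherwise. Modular counting makes both notions available to the program, which continues as follows.

```
repeat any number of times:
    if the height is not aligned:
        push any letter
    else:
        push x; pop any number of letters
        pop one letter, which must be high; push the opposite letter
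pop x; require that the height is aligned
```

**Lemma 4 (Prefix Removal).** *Let $x$ be a nonempty prefix of $r_e$ and a factor of $Z_k$. Let the stack $T$ be a factor of a $k$-text.*

*(a) Every run of $\mathtt{Cut}_e(x)$ ends with a stack $T_0$ such that $T=T_0v$ for a nonempty prefix $v$ of $x$.*

*(b) If $x$ is reduced, every such factorization of $T$ is realized by a run.*

*Proof.* We omit the subscript $e$. Write $u'\sqsubseteq u$ if $u'\prec u$ or $u$ is a prefix of $u'$. This relation is transitive, and $u''\sqsubseteq u'\prec u$ implies $u''\prec u$.

(a) Let $T_0$ be the final stack and $n=|T_0|$. Then $n$ is aligned, and the stack is $T_0x$ when the loop ends. Consider an iteration during which position $n+1$ stays on the stack. It replaces the word $u$ above height $n$ by a word $u'\sqsubseteq u$, since it either appends a letter or lowers a letter of $ux$ and discards the later letters.

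Suppose first that the run never writes position $n+1$. Then $T=T_0v$ with $v$ nonempty, and $x\sqsubseteq v$. By $(\star)$, $v$ is a prefix of $x$.

Otherwise, consider the last instruction that writes position $n+1$. It is not the push of an arbitrary letter, because $n$ is aligned. It is not the push of a low letter, because $x(1)=\tau(1)$ is high there. So it pushes $x$ at some height $n'\le n$, leaving the suffix $x'=x[n-n'+1..|x|]$ above height $n$.

The same iteration then lowers a letter at a position greater than $n+1$. Afterwards the word above height $n$ is $\prec x'$. It follows that $x\prec x'$. This contradicts $(\star)$, since $x'$ is a factor of $Z_k$.

(b) Guess $d\equiv|T_0|$, and suppose that the stack is $T_0\,x[1..n]$ with $0<n<|x|$. If $q\nmid n$, push $x(n+1)$. Otherwise let $l$ be the index witnessing $x[n+1..|x|]\prec x$. Push $x$, keep $l$ of its letters, and lower the last of them. The stack becomes $T_0\,x[1..n+l]$. Starting from $n=|v|$, we reach $T_0x$ and pop $x$. ∎

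### 3.4 Initialization

Lemma 4 applies only to parameters with the intended values. The next lemma enforces these values.

**Lemma 5 (Initialization).** *There is a program $\mathtt{Init}$, whose parameters include $Z$ and $x_e$ for $e\in E$, with the following properties.*

*(a) In every accepted valuation, $Z=Z_k$ for an even $k$, and each $x_e$ is a nonempty prefix of $r_e$ and a factor of $Z$.*

*(b) For every sufficiently large even $k$, the value $Z=Z_k$ and the words $x_e$ supplied by Lemma 3 extend to an accepted valuation.*

The program parses each word twice into prefixes of $z$, each with its last letter changed. The changed letters of the two parses lie in disjoint residue classes. Every letter is thus copied in at least one parse, which determines the word. The full proof is in Appendix B.

### 3.5 Counter Simulation

Fix a $k$-text $Y$, a sign $\varepsilon\in\{1,-1\}$ and an integer $b$. Let $H(0)=0$ and $H(P)-H(P-1)=\omega(Y(P))$ for all $P\in\mathbb Z$. The *potential* of $P$ is
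$$\Phi(P)=5\lambda(P)-\varepsilon H(P).$$

**Definition 4 (Step).** A pair $(P,P')$ is a *step* if there are $\rho\in\{0,\dots,5\}$ and an integer $Q$ with $P<Q<P'$ such that $l_1=Q-P$ and $l_2=P'-Q$ are less than $2^k$ and the following hold.

- **(S1)** $Y[P+1..Q]$ is a prefix of $z$, and $Y[Q+1..P']$ is a prefix of $r_{e_\rho}$.
- **(S2)** $95$ divides $63l_1+2^\rho$.
- **(S3)** There are $n\ge0$ and an odd $a$ with $252\le a<2^{12}$ such that
$$63l_2-2^\rho\equiv a2^n\pmod q,\qquad \big(5n-\varepsilon H(P')-b\big)\bmod100\le15.$$

In (S3), only $n\bmod100$ matters. So (S2) and (S3) can be checked by modular counting.

**Example 1.** Let $k>8$, $P=120$, $Q=132$, $P'=252$ and $\rho=2$. The first piece is $z[1..12]$, and $63\cdot12+4=95\cdot8$. The second piece is $r_{e_2}[1..120]$, and $63\cdot120-4=1889\cdot2^2$. Thus $(P,P')$ is a step for suitable $b$, and the exponent $n=2$ is the level of $P'$.

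**Lemma 6 (Soundness of Steps).** *If $(P_i,P_{i+1})$ is a step for every $i\ge0$, then the potentials $\Phi(P_i)$ are bounded above.*

*Proof.* Consider one step, and put $e=e_\rho$, $\lambda=\lambda(P)$ and $\lambda'=\lambda(P')$. Lemma 1 gives $l_1<2^{\lambda+2}$.

**The first piece.** We claim that $\lambda_e(Q)\le\lambda+5$. Otherwise $k>\lambda+5$, $\nu(P)=\lambda$ and $\nu(Q-e)>\lambda+5$. Hence $l_1-e=(Q-e)-P$ has valuation $\lambda$. So $63l_1+2^\rho=a_12^\lambda$ for an odd $a_1<252$, and (S2) forces $a_1=95$. Therefore
$$l_1=2^\lambda+\frac{2^{\lambda+5}-2^\rho}{63}\ge2^\lambda .$$

Put $J=P+2^\lambda$. By (S1), $Y(J)=z(2^\lambda)=\lambda\bmod2$. On the other hand, $Q-e=J+2^{\lambda+5}/63$ has valuation greater than $\lambda+5$. Hence $\nu(J)=\lambda+5<k$ and $Y(J)=(\lambda+5)\bmod2$. This contradiction proves the claim. By Lemma 1,
$$l_2<2^{\lambda_e(Q)+2}\le2^{\lambda+7}.\tag{2}$$

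**The second piece.** Write $63(l_2+e)=63l_2-2^\rho=a'2^{n'}$ with $a'$ odd. By (S3) and Lemma 2, one of two cases holds:

1. $a'=a$ and $n'\equiv n\pmod{100}$;
2. $a'\ge2^{88}$.

In both cases $a'\ge252$, so $l_2>2^{n'+2}$. By (2), $n'<\lambda_e(Q)$. Since $P'=(Q-e)+(l_2+e)$, it follows that $\lambda'=n'\le\lambda+4$. In case 2, moreover, $2^{88+\lambda'}<63l_2<2^{\lambda+13}$, so $\lambda'\le\lambda-76$.

**The potential.** Both ends of $(P,P']$ are divisible by $2^{\min\{\lambda,\lambda'\}}$. Its length is less than $2^{\lambda+8}$ and less than $2^{k+1}$. Its maximal dyadic subintervals therefore have ranks between $\min\{\lambda,\lambda'\}$ and $\min\{\lambda+7,k\}$. There are at most two of each rank, so
$$|H(P')-H(P)|\le4\big(\lambda+8-\min\{\lambda,\lambda'\}\big).$$
If $\lambda'\ge\lambda$, then $\Phi(P')-\Phi(P)\le20+32=52$. If $\lambda'<\lambda$, then $\Phi(P')-\Phi(P)\le32-(\lambda-\lambda')$.

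Choose $B\ge\Phi(P_0)$ with $B\equiv b+15\pmod{100}$, and suppose that $\Phi(P)\le B$. In case 2 the potential decreases. In case 1 we have $\Phi(P')\le B+52$, while (S3) gives $(\Phi(P')-b)\bmod100\le15$. This excludes the values $B+1,\dots,B+52$. In both cases $\Phi(P')\le B$, and the lemma follows by induction. ∎

**Lemma 7 (Completeness of Steps).** *Let $w$ be nonempty with $\omega(w)=0$, and let $k\ge4|w|+70$ be even. Let $Y$ be the periodic repetition of $y=h_k(w)$. For each $\varepsilon$, there are $b$ and $P_0$ such that a chain of steps leads from $P_0$ to $P_0+|y|$, with all lengths $l_1,l_2$ at most $2^{k-7}$.*

*Proof.* By (1), $H$ has period $|y|$. For $0\le J<|y|$, the interval $(0,J]$ is a disjoint union of at most $|w|+k$ dyadic intervals of rank at most $k$. Hence $|H|\le2|w|+2k$ everywhere.

**A dyadic partition.** Put $c=5k/2$. Call a dyadic interval $(J,J+2^j]$ *small* if $5j-\varepsilon H(J)\le c$. By the bound on $k$, every interval of rank 7 is small and no interval of rank at least $k-6$ is small. The maximal small intervals thus partition $\mathbb Z$ and have ranks in $[7,k-7]$. The partition is invariant under translation by $|y|$.

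The parent of a maximal small interval is not small, and the values of $H$ at their left ends differ by at most 2. So every interval of the partition satisfies
$$c-6\le5j-\varepsilon H(J)\le c.\tag{3}$$
If the next interval starts at $J'=J+2^j$ and has rank $j'$, then $|5j-5j'|\le6+2$. Hence $|j-j'|\le1$.

**The cut points.** For each interval of the partition, choose $m\in\{j,j+1\}$ with $m\not\equiv Y(J)\pmod2$, and put
$$i=m-5,\qquad \rho=m\bmod6,\qquad P=J-2^i,\qquad Q=J+\frac{2^m-2^\rho}{63}.$$
Let $m',i',P'$ be the corresponding numbers for the next interval. We show that $(P,P')$ is a step for $b=c-33$. By periodicity, this proves the lemma.

We have $l_1=2^i+(2^m-2^\rho)/63<2^{i+1}$ and $\nu(P)=i$. For $1\le l\le l_1$ with $l\ne2^i$, it follows that $\nu(P+l)=\nu(l)<i$. For $l=2^i$, the choice of $m$ gives $Y(J)=i\bmod2$. Thus the first piece is a prefix of $z$. Also $63l_1+2^\rho=95\cdot2^i$, which is (S2).

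Put $g=j-i'$, so that $3\le g\le6$. Then
$$63l_2-2^\rho=a2^{i'},\qquad a=63(2^g-1)-2^{m-i'}.$$
Since $m-i'\in\{g,g+1\}$, the number $a$ is odd and $425\le a<2^{12}$. In particular $l_2>0$.

For $1\le l\le l_2$ we have $J<Q+l<J+2^j$, so $\nu(Q+l)<j$. The number $Q-e_\rho=J+2^m/63$ has valuation at least $j$. Hence $\nu(e_\rho+l)=\nu(Q+l)$, and the second piece is a prefix of $r_{e_\rho}$. Both lengths are less than $2^j\le2^{k-7}$.

Finally, $(P',J']$ is dyadic, so $|H(P')-H(J')|\le2$. Since $i'\in\{j'-5,j'-4\}$, inequality (3) for the next interval gives
$$c-33\le5i'-\varepsilon H(P')\le c-18.$$
Thus (S3) holds with $n=i'$. ∎

### 3.6 Correctness and Undecidability

The program $\mathtt{Zero}(y)$ is run after $\mathtt{Init}$. It first checks that $y$ is nonempty, that $y\in\{Z0,Z1\}^*$, and that $\omega(y)\equiv0\pmod{100}$. Then it executes the following for each sign $\varepsilon$, with fresh parameters $y_1,y_2$.

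1. Check $y=y_1y_2$, guess $b$ modulo 100, and push $y_2y_1$.
2. Repeat until the stack is empty: guess $\rho$, run $\mathtt{Cut}_{e_\rho}(x_{e_\rho})$, and then run $\mathtt{Cut}_0(x_0)$. Check (S2) and (S3), where $l_2$ and $l_1$ are the lengths removed by the first and second call. In place of $H(P')$, use the weight of the stack before the two calls.

**Lemma 8 (Weight Test).**

*(a) If $\mathtt{Init}$ accepts with $Z=Z_k$ and $\mathtt{Zero}(y)$ accepts, then $y=h_k(w)$ for a word $w$ with $\omega(w)=0$.*

*(b) Let $w$ be nonempty with $\omega(w)=0$. For every sufficiently large even $k$, with the values of Lemma 5(b), $\mathtt{Zero}(h_k(w))$ accepts for suitable values of its auxiliary parameters.*

*Proof.* The initial checks give $y=h_k(w)$ with $w$ nonempty. Let $Y$ be the periodic repetition of $y$ and let $P_0=|y_1|$. Then $y_2y_1=Y[P_0+1..P_0+|y|]$. A stack that ends at $P'$ has weight $H(P')-H(P_0)$, and the constant $H(P_0)$ can be absorbed into $b$.

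(a) By Lemmas 5(a) and 4(a), an accepting run yields a chain of steps from $P_0$ to $P_0+|y|$. Translation by $|y|$ preserves steps, because $\omega(y)\equiv0\pmod{100}$. So the chain can be repeated forever. Since $2^k$ divides $|y|$,
$$\Phi(P_0+N|y|)=\Phi(P_0)-\varepsilon N\omega(y)\qquad(N\ge0).$$
Lemma 6 gives $\varepsilon\,\omega(y)\ge0$. This holds for both signs, so $\omega(w)=\omega(y)=0$.

(b) Take the chain of Lemma 7, translated so that $0\le P_0<|y|$. Its pieces have length at most $2^{k-7}$, so they are prefixes of the reduced words $x_e$. Lemma 4(b) removes them from right to left. ∎

**Lemma 9 (Padding).** *Let $\Pi$ be a program over $V$ and let $D\subseteq V^2$. Call $\theta$ good if $\Pi$ accepts $\theta$ and $\omega(\theta(x))=\omega(\theta(x'))$ for all $(x,x')\in D$. One can compute a program $\Pi'$, whose parameters include $V$, such that:*

*(a) every valuation accepted by $\Pi'$ restricts on $V$ to $h_k\circ\theta$ for some even $k$ and some good $\theta$;*

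*(b) for every good $\theta$, there is an even $k$ such that $h_k\circ\theta$ extends to a valuation accepted by $\Pi'$.*

*Proof.* For each $(x,x')\in D$, add fresh parameters $u,y,y'$ to $\Pi$, and check that $u$ is nonempty, $y=xu$ and $y'=x'u$. Every integer is the weight of a nonempty word. So $\omega(x)=\omega(x')$ holds exactly when these parameters can be chosen with $\omega(y)=\omega(y')=0$.

The program $\Pi'$ runs a fresh copy of $\mathtt{Init}$ and checks that every parameter of the enlarged $\Pi$ lies in $\{Z0,Z1\}^*$. It then runs the enlarged $\Pi$, pushing or popping $Z\gamma$ wherever $\Pi$ pushes or pops a letter $\gamma$. Finally it runs $\mathtt{Zero}(y)$ and $\mathtt{Zero}(y')$ for each pair in $D$.

The words $Z0$ and $Z1$ are distinct and have the same length. Hence $h_k(v)$ is a suffix of $h_k(S)$ exactly when $v$ is a suffix of $S$. The runs of the modified program under $h_k\circ\theta$ therefore correspond exactly to the runs of the enlarged $\Pi$ under $\theta$. Both claims now follow from Lemmas 5 and 8. In (b), one large even $k$ serves for all of the finitely many tests. ∎

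**Theorem 1 (Undecidability).** *Satisfiability of stack programs is undecidable.*

*Proof.* By Matiyasevich's theorem [15], it is undecidable whether a finite system of equations of the forms $a=1$, $a+b=c$ and $ab=c$ has a solution in $\mathbb N$.

Write $u\sim v$ if $u$ and $v$ have the same number of each letter. As in Büchi and Senger [3], we first express arithmetic using $\sim$. Represent each unknown $a$ by a parameter $x_a\in0^*$. The first two kinds of equation become $x_a=0$ and $x_ax_b=x_c$. For $ab=c$, take fresh parameters $u,v,v'$ and require
$$u\in1^*,\qquad v\in(x_a1)^*,\qquad v'\in(01)^*,\qquad v\sim x_cu,\qquad v'\sim x_bu.$$
These conditions can be met exactly when $|x_c|=|x_a|\,|u|$ and $|x_b|=|u|$.

After naming $x_cu$ and $x_bu$ by new parameters, we have a program $\Pi$ and a set $D$ of pairs of parameters. The system is solvable exactly when $\Pi$ accepts a valuation with $x\sim x'$ for all $(x,x')\in D$.

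Apply Lemma 9 to $\Pi$ and $D$, obtaining $\Pi_1$. Let $\omega'(u)=|u|_1-2|u|_0=-|u|-\omega(u)$. For even $k$, equation (1) gives
$$\omega'(h_k(w))=-2^k|w|-\omega(w).$$
So two words of equal weight satisfy $w\sim w'$ exactly when $\omega'(h_k(w))=\omega'(h_k(w'))$. Hence the system is solvable exactly when $\Pi_1$ accepts a valuation with $\omega'(x)=\omega'(x')$ for all $(x,x')\in D$.

Exchange the letters 0 and 1 in all instructions of $\Pi_1$. This exchanges them in the accepted valuations and turns $\omega'$ into $\omega$. A second application of Lemma 9 yields a program that is satisfiable exactly when the system is solvable. ∎

## 4 Applications to Rigid Reachability

This section translates programs into SRR and then determines the decidable signatures.

### 4.1 Encoding Stack Programs

**Theorem 2 (Undecidability of Monadic SRR).** *SRR is undecidable over the signature with two unary symbols and one constant. This holds even for systems in which all constraints but one have ground rules.*

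*Proof.* Let the symbols be $\mathsf f_0,\mathsf f_1,\mathsf c$. Identify the binary word $\gamma_1\cdots\gamma_n$ with the term $\mathsf f_{\gamma_1}(\cdots\mathsf f_{\gamma_n}(\mathsf c)\cdots)$. A ground rule $l\to r$ then replaces a suffix $l$ by $r$.

Let $\Pi$ be a program with initial state $p_0$ and final state $p_f$. Assign distinct binary codewords $[\alpha]$, of a common length at least 2, to the states, the two letters and a bottom marker $\#$. Extend the code to words. For each parameter $x$ and state $p$, introduce a variable $x_p$ and the constraints
$$\big(\{[0][p]\to[p],\ [1][p]\to[p]\},\ x_p,\ [p]\big),\qquad \big(\{[p]\to[p_0]\},\ x_p,\ x_{p_0}\big)\quad(p\ne p_0).$$

Rewriting backwards from $[p]$ shows that the first constraint holds exactly when $x_p=[u][p]$ for a binary word $u$. The second then says that $u$ does not depend on $p$. The solutions of these constraints thus correspond to the valuations $\theta$ of $\Pi$, through $x_p=[\theta(x)][p]$.

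Let $R$ contain one rule for each edge from $p$ to $p'$, according to the following table.

| Instruction | Rule |
|---|---|
| $\mathtt{skip}$ | $[p]\to[p']$ |
| $\mathtt{empty}$ | $[\#][p]\to[\#][p']$ |
| $\mathtt{push}(\gamma)$, $\gamma$ a letter | $[p]\to[\gamma][p']$ |
| $\mathtt{pop}(\gamma)$, $\gamma$ a letter | $[\gamma][p]\to[p']$ |
| $\mathtt{push}(x)$, $x$ a parameter | $[p]\to x_{p'}$ |
| $\mathtt{pop}(x)$, $x$ a parameter | $x_p\to[p']$ |

All codewords have the same length, and matching is aligned at the right end. So the rewrite steps from $[\#][S][p]$ are exactly the transitions of $\Pi$ from state $p$ with stack $S$. After adding the constraint $(R,[\#][p_0],[\#][p_f])$, the system is solvable exactly when $\Pi$ is satisfiable. Theorem 1 completes the proof. ∎

### 4.2 Classification by Signature

We use a theorem of Haase, Kreutzer, Ouaknine and Worrell [12]. Consider an automaton with one nonnegative counter, zero tests, and updates that add or subtract constants or parameters. It is decidable whether some values of the parameters make a given configuration reachable from another. Parameters can be restricted to $\mathbb N$, by first adding each one to the zero counter and subtracting it again.

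**Theorem 3 (Classification).** *Let $\Sigma$ be a finite signature with a constant. SRR over $\Sigma$ is decidable if and only if $\Sigma$ has no symbol of arity at least two and at most one unary symbol.*

*Proof.* Suppose that $\Sigma$ contains two unary symbols. The proof of Theorem 2 applies unchanged, since its first constraints exclude all other symbols from the values of the variables.

If $\Sigma$ contains a symbol $\mathsf g$ of arity at least two, use that proof with
$$\mathsf f_0(t)=\mathsf g(t,\mathsf c,\dots,\mathsf c),\qquad \mathsf f_1(t)=\mathsf g(t,\mathsf g(\mathsf c,\dots,\mathsf c),\mathsf c,\dots,\mathsf c).$$
The encoding of words as terms remains injective. Subterms off the leftmost branch have height at most one, whereas both sides of every instantiated rule have height at least two. So rewriting again replaces suffixes.

If $\Sigma$ has only constants, there are finitely many substitutions to check.

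It remains to treat constants together with one unary symbol $\mathsf f$. Guess, for each variable $x$, the constant in its value $\mathsf f^{n_x}(\mathsf c_x)$, and regard $n_x$ as a parameter. Represent $\mathsf f^n(\mathsf c)$ by state $\mathsf c$ and counter value $n$. A rule $\mathsf f^i(\mathsf c)\to\mathsf f^j(\mathsf d)$ subtracts $i$, adds $j$, and moves from $\mathsf c$ to $\mathsf d$. Here each of $i$ and $j$ is a constant, or a constant plus a parameter.

For a constraint $(R,s,t)$, load the exponent of $s$ and run these transitions from the constant of $s$ to the constant of $t$. Then subtract the exponent of $t$ and test for zero. Running the automata for all constraints in sequence gives an instance of the problem decided in [12]. ∎

## 5 Related Work

Rigid $E$-unification was introduced by Gallier, Raatz and Snyder [8], and Degtyarev and Voronkov [6] proved its simultaneous form undecidable. Degtyarev, Matiyasevich and Voronkov [5] studied monadic fragments. They related the case of one unary symbol to existential arithmetic with addition and divisibility, which is decidable [1, 13], and the case of two unary symbols to word equations. Gurevich and Voronkov [11] showed that monadic SREU is equivalent to an extension of word equations. The decidable half of Theorem 3 is the nonsymmetric counterpart of the one-symbol result and follows directly from [12].

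The closest work is that of Ganzinger, Jacquemard and Veanes [10] and of Cortier et al. [4]. Their undecidability result needs a nonmonadic signature, and their PSPACE bound for monadic signatures needs ground rules. Theorem 2 shows that one constraint with nonground rules makes the monadic problem undecidable. Our proof depends on the direction of rules, since Lemma 4 allows letters to be lowered but never raised. It therefore makes no claim about monadic SREU.

Word equations are decidable by Makanin's theorem [14]. Büchi and Senger [3] showed that they become undecidable when letter counts can be compared, and the first step in the proof of Theorem 1 adapts their argument. Gambhir [9] recently proved undecidability with length equalities alone. Neither result applies directly to SRR, which has no predicate for lengths or letter counts. Sections 3.3–3.6 supply such comparisons for padded words.

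Parsing a word at its mismatches with a lexicographically extremal word is a classical technique. It underlies Parry's description of $\beta$-shifts [17] and Duval's algorithm for Lyndon words [7]. Orders that vary along a word, and the extremality of the period-doubling word, are familiar from kneading theory [16]. The partition in Lemma 7 is a standard dyadic stopping-time construction. We use these ideas to control a stack that pushes and pops unknown words.

## 6 Conclusion

We have shown that monadic SRR is undecidable over two unary symbols and one constant, and have classified all finite signatures. The proof stores a counter in the level of a position within a self-similar word, and uses lexicographic maximality to restrict what a stack can remove. The number of constraints in our reduction grows with the input. We do not know whether a single monadic rigid reachability constraint is decidable.

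## Appendix A. Proof of Lemma 3

Fix $e\in E$ and omit it from $\prec_e$ and $\tau_e$. Let $P\in[0,2^k)$ be the integer with $\nu(P-e)\ge k$. If $e=0$, then $P=0$. Otherwise the 2-adic expansion $e_\rho=\sum_{i\ge0}2^{\rho+6i}$ gives $P<\frac{64}{63}2^{k-1}$. In both cases $P+2^{k-2}<2^k$, so
$$r:=r_e[1..2^{k-2}]=Z_k[P+1..P+2^{k-2}].$$

Put $N=2^{k-5}$. For $1\le n\le N$ we have $\lambda_e(P+n)=\nu(n)$. By Lemma 1(a), the first index $l(n)$ with $r(n+l(n))\ne r(l(n))$ satisfies $l(n)\le4n$. All indices involved are at most $5N<2^{k-2}$. By Lemma 1(b), $r(l(n))=\tau(l(n))$.

Among the positive multiples $n\le N$ of $q$, choose $n_0$ that maximizes $n+l(n)$. Put $L=n_0+l(n_0)$ and $x=r[1..L]$. Then $x$ is a factor of $Z_k$, and $L>N-q\ge2^{k-7}$ for large $k$.

Let $n$ be a multiple of $q$ with $0<n<L$. If $n\le N$, then $n+l(n)\le L$, so $x[n+1..L]\prec x$.

If $n>N$, then $x[n+1..L]$ is obtained from
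$$u=r[n-n_0+1..l(n_0)]$$
by changing its last letter. This letter is $\tau(l(n_0))=\tau(|u|)$, since $q$ divides $n-n_0$. By $(\star)$, either $u$ is a prefix of $x$ or $u\prec x$. In the first case, the change creates a witness for $x[n+1..L]\prec x$ at index $|u|$. In the second case, a witness occurs before index $|u|$ and is unaffected. Hence $x$ is reduced. ∎

## Appendix B. Proof of Lemma 5

Fix $e\in E$ and write $r=r_e$. For $n\ge1$, let $G(n)=n+l$, where $l\ge1$ is least with $r(n+l)\ne z(l)$.

**The map $G$.** Write $63(e+n)=a2^j$ with $a$ odd. The letters $r(n+l)$ and $z(l)$ agree for $l<2^{j+1}$ with $l\ne2^j$, and they differ for $l=2^{j+1}$. Also $\nu(e+n+2^j)=j+\nu(a+63)$. Therefore
$$G(n)-n=\begin{cases}2^j&\text{if }\nu(a+63)\text{ is odd},\\ 2^{j+1}&\text{otherwise.}\end{cases}\tag{4}$$

**Two disjoint orbits.** By (4), $r[n+1..G(n)]$ is a word $z[1..2^i]$ with its last letter changed. The word $z[1..2^i]$ has weight $\pm1$, and hence an odd number of zeros. So $r[n+1..G(n)]$ has an even number of zeros, and the parity of $|r[1..n]|_0$ is constant along every orbit of $G$. Both parities occur, since $r$ contains infinitely many zeros. Thus there are two disjoint orbits
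$$O_i=\{n_i,G(n_i),G^2(n_i),\dots\}\qquad(i=1,2).$$

**Separation by residues.** In the first case of (4), the odd part $a$ is replaced by a number at most $(a+63)/2$. In the second case it is replaced by $a+126$. Then $\nu(a+189)=1$, so the following application of $G$ produces $(a+189)/2$. Hence the odd parts are bounded along each orbit.

Both the next odd part and the ratio $(e+G(n))/(e+n)$ depend only on $a$. So the odd parts are eventually periodic, and each period multiplies $e+n$ by a fixed power of two greater than one. After discarding finitely many initial elements and renaming $n_1,n_2$, there is $g\ge1$ such that both sets $e+O_i$ are closed under multiplication by $2^g$.

Choose an even multiple $s$ of $g$ such that $2^{s/2}$ exceeds all these odd parts, and put $M=2^s-1$. Suppose that $n,n'\in O_1\cup O_2$ are congruent modulo $M$. By Lemma 2, $(e+n)/(e+n')$ is an integer power of $2^s$. So $n$ and $n'$ lie in the same orbit, and $r(n)=r(n')$.

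We thus have disjoint sets $C_1,C_2\subseteq\mathbb Z/M$ and a map $\beta:\mathbb Z/M\to\{0,1\}$ such that
$$n\in O_i\quad\Longrightarrow\quad n\bmod M\in C_i\ \text{ and }\ r(n)=\beta(n).$$
These finite data depend only on $e$.

**The test.** The program $\mathtt{Test}_e(x,X)$ does the following for $i=1,2$. It checks $x=r[1..n_i]\,u_i$ for a fresh parameter $u_i$, and then executes:

```
repeat any number of times:
    push X; pop any number of letters
    let m = n_i + height; require (m mod M) in C_i
    pop the letter 1 - beta(m); push the letter beta(m)
push X; pop any number of letters
pop u_i; empty
```

Suppose that $X$ is a prefix of $z$, that $x$ is a prefix of $r$, and that $\max\{n_1,n_2\}\le|x|\le|X|$. Then the test accepts, by making its changes at the successive elements of $O_i$.

Conversely, suppose that the test accepts. Assume either that $X$ is a prefix of $z$, or that $e=0$ and $X=x$. We show that $x$ is a prefix of $r$.

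In the $i$-th run, number the stack positions from $n_i+1$. A *piece* is a nonempty prefix of $X$ with its last letter changed, placed so that its last position $m$ has residue in $C_i$ and carries $\beta(m)$. Between iterations, the stack is a concatenation of pieces. Indeed, the letter changed by an iteration is $1-\beta(m)$, so it is not the last letter of an earlier piece, and changing it creates a piece. Consequently $u_i$ is a prefix of a concatenation of pieces followed by $X$.

Suppose that $n$ is the first index with $x(n)\ne r(n)$. Then $n>\max\{n_1,n_2\}$. Under either assumption, $X$ agrees with $z$ at all of its indices below $n$. Choose $i$ with $n\bmod M\notin C_i$.

In the $i$-th parse, the pieces that end before $n$ end at successive elements of $O_i$, by the definition of $G$. So position $n$ lies in a piece, or in the final copy of $X$, that starts immediately after some $P\in O_i$. It is not the last position of a piece. Hence
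$$x(P+l)=X(l)=z(l)\qquad(1\le l\le n-P).$$
Since $x$ first differs from $r$ at $n$, this gives $G(P)=n$. Thus $n\in O_i$, contradicting the choice of $i$.

**The program.** $\mathtt{Init}$ checks $X=Z0Z1$ and runs $\mathtt{Test}_0(X,X)$. For each $e\in E$, it then runs $\mathtt{Test}_e(x_e,X)$ and checks that $x_e$ is a factor of $Z$.

If it accepts, then $X$ is a prefix of $z$ and each $x_e$ is a nonempty prefix of $r_e$. Put $n=|Z|+1$. For $e=0$, the equation $X=Z0Z1$ gives $G(n)=2n$. By (4), $n=2^k$ for some $k$. Since $z(n)=0$, this $k$ is even, and $Z=Z_k$. This proves (a).

For even $k$, the word $Z_k0Z_k1$ is a prefix of $z$. For large $k$, it and the words of Lemma 3 meet the length requirements of the tests. This proves (b). ∎
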